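# Weyl-equivariant cell structures on flag manifolds

Claude

*Autonomous unpublished manuscript*

**Abstract.** We construct cell structures, equivariant for the free action of the Weyl group, on the real flag manifolds of all types and on the complex flag manifolds of all types except $E_6,E_7,E_8$. The flag manifolds of $\mathbb R^n$ and $\mathbb C^n$ get $n!$ and $(2n-1)!!$ orbits of cells. For $\mathbb C^n$ we give a closed formula for the integral cochain complex in the derived category of $\mathbb Z[S_n]$-modules. In every type we find a fundamental domain that is a closed ball. We also disprove both parts of Garnier's Dirichlet–Voronoi conjecture.

## 1. Introduction

Let $K$ be a compact simple Lie group with maximal torus $T$. The Weyl group $W$ acts freely on the complex flag manifold $X=K/T$ and on its set $X_{\mathbb R}$ of split real points. This action does not preserve the Bruhat cells. The general problem of [CGS] and [Ga] is to construct $W$-equivariant cell structures on these manifolds and to describe the resulting complexes of $\mathbb Z[W]$-modules.

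**Previous results.** Such structures exist abstractly, because the quotient can be triangulated. As far as I know, the only simple case beyond rank one in which one has been constructed is the three-dimensional manifold $\mathrm{Fl}_3(\mathbb R)$. This was done by Chirivì, Garnier and Spreafico [CGS], and again by Garnier [Ga], whose structure has $6,12,7,1$ orbits of cells in dimensions $0,1,2,3$. Garnier conjectured that his Dirichlet–Voronoi method extends to all real flag manifolds.

In type $A$, the cohomology of the quotient with constant field coefficients was studied in [GJM] and [GJ]. Guerra and Jana [GJ] determine it stably and give an algorithm in the unstable range.

**New results.** A *paving* of a space is a finite partition into open cells that can be ordered so that every initial union is closed. Its *counting polynomial* is $\sum_e t^{\dim e}$. Write
$$[k]=1+t+\dots+t^{k-1},\qquad [n]!=[1][2]\cdots[n],\qquad [2n-1]!!=[1][3]\cdots[2n-1].$$

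**Theorem A.** *Let $Z$ be a real flag manifold of any type, or a complex flag manifold of type other than $E_6,E_7,E_8$. The construction of §§3–4 gives an explicit paving of $Z/W$, and a Morse function on $Z/W$ with one critical point of index $k$ for each $k$-cell. Hence $Z$ has a $W$-equivariant CW structure whose orbits of cells have the same labels and dimensions as the cells of the paving. The counting polynomials are as follows.*

| Type | $X_{\mathbb R}/W$ | $X/W$ |
|---|---|---|
| $A_{n-1}$ | $[n]!$ | $[2n-1]!!$ |
| $B_n$ | $[n]!\,[n+1]!$ | $[2n+1]\,([2n-1]!!)^2$ |
| $C_n$ | $[2]^n\,[2n-1]!!$ | $[3]^n\prod_{i=1}^n[4i-3]$ |
| $D_n$ | $([n]!)^2$ | $([2n-1]!!)^2$ |
| $G_2$ | $(*)$ | $[7]!!$ |
| $F_4$ | $(*)$ | $([7]!!)^2\big([9]+t[16]+t^2(1+t^7)[8][9]\big)$ |
| $E_6,E_7,E_8$ | $(*)$ | not covered |

*In the cases $(*)$, the cells of the paving are products of convex polyhedra, indexed by sequences of faces of finite hyperplane arrangements.*

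For example, $\mathrm{Fl}_3(\mathbb R)$ gets $1,2,2,1$ orbits of cells and $\mathrm{Fl}_3(\mathbb C)$ gets $1,2,3,3,3,2,1$. Factorial growth is unavoidable: in type $A_{n-1}$ every equivariant CW structure has at least $\sqrt{n!}$ orbits of cells (Proposition 4.2).

The second theorem identifies the complex of $\mathbb Z[S_n]$-modules. Let $\mathcal C$ be the chain complex with basis the ordered set partitions $(B_1|\cdots|B_m)$ of $\{1,\dots,n\}$, placed in degree $m$, and with differential
$$\partial(B_1|\cdots|B_m)=\sum_{a=1}^{m-1}(-1)^{a-1}(B_1|\cdots|B_a\cup B_{a+1}|\cdots|B_m).$$
Put $\mathcal F^q=(\mathcal C\otimes\mathcal C)_{2n-q}$. For a set partition $\pi=\{B_1,\dots,B_m\}$ with $|\pi|=m$ blocks, put
$$\epsilon_\pi=\sum_{\sigma\in S_m}\operatorname{sgn}(\sigma)\,(B_{\sigma1}|\cdots|B_{\sigma m}),\qquad \delta_\pi=(-1)^{m(m-1)/2}\,\epsilon_\pi\otimes\epsilon_\pi .$$
Let $R=\mathbb Z[x_1,\dots,x_n]$ with $\deg x_j=2$. Let $e_k$ be the elementary symmetric polynomials, with $e_k=0$ for $k<0$. Define invariant cocycles
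$$\tilde e_i=\sum_\pi e_{\,i-n+|\pi|}\big(x_j:\{j\}\in\pi\big)\otimes\delta_\pi\ \in (R\otimes\mathcal F)^{2i}.$$
Finally let $\mathcal K_i=(R\otimes\mathcal F)\oplus Ry_i$, where $y_i$ is invariant of degree $2i-1$ and $dy_i=\tilde e_i$.

**Theorem B.** *In the derived category of $\mathbb Z[S_n]$-modules,*
$$C^*(\mathrm{Fl}_n(\mathbb C);\mathbb Z)\ \cong\ \mathcal K_1\otimes_R\cdots\otimes_R\mathcal K_n .$$

The third theorem concerns fundamental domains. Take $K$ simply connected. Let $v$ be a unit highest weight vector of regular weight $\lambda$, and put $\phi(kT)=|\langle kv,v\rangle|$.

**Theorem C.**

1. *In every type, $D=\{x\in X:\phi(x)\ge\phi(xw)\text{ for all }w\in W\}$ is a fundamental domain for $W$ homeomorphic to a closed ball. The same holds for $D\cap X_{\mathbb R}$ in $X_{\mathbb R}$.*
2. *In type $A_{n-1}$, part (1) of the conjecture in [Ga] fails for $n\ge5$, and part (2) fails for $n\ge14$.*

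**What is not proved.** For the complex flag manifolds of type $E$, I obtain only Theorem C(1). I have not carried out the finite enumerations in the cases $(*)$.

The pavings need not themselves be CW structures. The attaching maps of the CW structures depend on a generic metric, and I give no formula for their boundary matrices. For $\mathrm{Fl}_n(\mathbb C)$, however, Theorems A and B determine the cellular complex up to isomorphism over every field and over every $\mathbb Z_p$ (Remark 5.1).

**Method.** We normalize an orthonormal frame one vector at a time, using at each step the stabilizer of the previous choices. Proceeding coordinate by coordinate is an idea of Fox–Neuwirth [FN] and De Concini–Salvetti [DS]. The exceptional real cases are accessible because the maximal compact subgroup of every split group is of classical type.

## 2. Pavings and Morse functions

Say that a closed manifold *has type* $P(t)$ if it has a paving with counting polynomial $P$ and a Morse function with $\sum_p t^{\operatorname{ind}p}=P$. We use four standard facts.

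**(F1)** Let $f$ be a Morse–Bott function and let $g$ be a Morse–Bott function on its critical set. Extend $g$ using a tubular neighbourhood and a cutoff. For small $\varepsilon>0$, the function $f+\varepsilon g$ is Morse–Bott, its critical manifolds are those of $g$, and the indices add. This works equivariantly for compact groups; see [AB].

**(F2)** A smooth bundle with base of type $P$ and fibre of type $P'$ has type $PP'$. For the Morse function this follows from (F1). For the paving, the bundle is trivial over each cell. For bundles $H\backslash G\to H'\backslash G$, the new cells are the products in $G$ of lifts of the old ones.

**(F3)** The sphere $S^k$ has type $1+t^k$. By the Schubert decomposition and a generic height function, $O(n)/\prod O(n_a)$ has type $[n]!/\prod[n_a]!$ when $\sum n_a=n$.

**(F4)** Given a Morse function on a closed manifold, choose a metric that is Euclidean in Morse charts and satisfies Smale's transversality condition. Then the descending manifolds are the open cells of a CW structure on the manifold (Kalmbach, Laudenbach; see [Q]).

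A CW structure on $Z/W$ lifts to an equivariant one on $Z$. So by (F4), Theorem A reduces to constructing the pavings and Morse functions.

## 3. Cone systems

Let $V$ be a real orthogonal representation of a compact Lie group $H$. Write $S(C)$ for the set of unit vectors in a cone $C$.

**Definition.** A *cone system* for $(H,V)$ is a finite list of relatively open convex cones $C\subset V\setminus0$, each with a *centre* $x_C\in S(C)$ whose stabilizer $H_C$ preserves $C$, such that:

- (a) The maps $H\times_{H_C}C\to V\setminus0$ are embeddings. Their images partition $V\setminus0$, and every initial union of images is closed in $V\setminus 0$.
- (b) $\langle x_C,v\rangle>0$ for all $v\in C$.
- (c) There is an invariant Morse–Bott function on $S(V)$ whose critical set is the union of the orbits $Hx_C$, with index $\dim C-1$ along $Hx_C$.

This depends only on the image of $H$ in $O(V)$. Let $\mathrm{std}_m\subset\mathbb R^m$ be the subspace of vectors with coordinate sum zero.

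**Lemma 3.1.** *The following are cone systems.*

1. *Let $Q$ be a compact group acting orthogonally on $L$, transitively on $S(L)$, and let $u\in S(L)$. For $(Q\wr S_m,\,L^m)$ take*
$$C_j=\{(t_1u,\dots,t_ju,0,\dots,0):t_i>0\},\qquad 1\le j\le m,$$
*with centres at $t_1=\dots=t_j$.*

2. *For $(S_m,\mathrm{std}_m)$ take*
$$C_j=\{x: x_1,\dots,x_j>x_{j+1}=\dots=x_m\},\qquad 1\le j\le m-1,$$
*with centres at $x_1=\dots=x_j$.*

3. *Given cone systems for $(H,V')$ and $(H,V'')$, take for $(H,V'\oplus V'')$ first the cones $C'$ and then the cones $V'\times C''$, with the same centres.*

4. *Let $H$ be finite, and let $\mathcal A$ be a finite $H$-stable set of nonzero linear forms spanning $V^*$. Take one nonzero face $C$ of the hyperplane arrangement $\mathcal A$ from each orbit, ordered by dimension. Its centre is the point of $S(C)$ that maximizes $\prod|\alpha|$, the product being over the forms $\alpha\in\mathcal A$ that are nonzero on $C$.*

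*Proof.* Condition (a) is immediate in each case. In (1), $HC_j$ consists of the vectors with exactly $j$ nonzero components. In (2), it consists of the vectors whose minimum is attained exactly $m-j$ times. In both cases $\dim C_j=j$.

(1) Condition (b) is clear. Take $f=-\sum|z_i|^4$. The Lagrange equations say that the nonzero $|z_i|$ are equal, so the critical orbits are as claimed. Near the centre of $C_j$, write $|z_i|^2=1/j+a_i$ for $i\le j$. To second order,
$$f=-\frac1j-\sum_{i\le j}a_i^2+\frac2j\sum_{i>j}|z_i|^2,$$
and $\sum a_i=0$ to first order. So the orbit is nondegenerate of index $j-1$.

(2) On $C_j$, the inner product with the centre is a positive multiple of $\sum_{i\le j}(x_i-x_m)$. This gives (b).

Take $f=-\sum x_i^3$. The Lagrange equations $3x_i^2=2\mu x_i+\mu'$ say that $x$ takes two values $a>b$, and then $2\mu=3(a+b)$. If $a$ occurs $j$ times, the tangent space of the sphere is $\mathrm{std}_j\oplus\mathrm{std}_{m-j}$. The Hessian is $-\sum(6x_i-2\mu)\xi_i^2$. It is negative definite on the first summand and positive definite on the second, so the index is $j-1$.

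(3) Condition (b) is clear. The function $|x''|^2$ on $S(V'\oplus V'')$ is Morse–Bott. Its critical manifolds are $S(V')$, of index $0$, and $S(V'')$, of index $\dim V'$. Apply (F1).

(4) Fix a face $C$ with span $L$. Let $\mathcal A_0$ be the set of forms vanishing on $L$, and let $\mathcal A_1$ be the rest. The forms in $\mathcal A_0$ span $(L^\perp)^*$.

Put $g_C=\sum_{\mathcal A_1}\log\alpha^2$. Along a great circle through $x$ with unit tangent $\xi$, the second derivative of $\log\alpha^2$ is $-2(1+\alpha(\xi)^2/\alpha(x)^2)<0$. Also $g_C\to-\infty$ at the boundary of $S(C)$. So $g_C$ has a unique critical point $x_C$ on $S(C)$, and it is a nondegenerate maximum. Its Lagrange equation is
$$|\mathcal A_1|\,\langle x_C,v\rangle=\sum_{\alpha\in\mathcal A_1}\frac{\alpha(v)}{\alpha(x_C)}\qquad(v\in L),$$
which gives (b). By uniqueness, $x_C$ and $C$ have the same stabilizer.

For (c), consider $f_\varepsilon=\sum_{\mathcal A}\log(\alpha^2+\varepsilon)$. Near a point of $S(C)$, use the coordinates $(x,y)\mapsto\sqrt{1-|y|^2}\,x+y$, with $x\in S(C)$ and $y\in L^\perp$. Then
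$$f_\varepsilon=\sum_{\mathcal A_0}\log(\alpha(y)^2+\varepsilon)+g(x,y,\varepsilon),$$
where $g$ is smooth and $g(x,0,0)=g_C(x)$.

At a critical point, the radial derivative in $y$ gives
$$\sum_{\mathcal A_0}\frac{\alpha(y)^2}{\alpha(y)^2+\varepsilon}=O(|y|).$$
The left side is at least $c|y|^2/(|y|^2+\varepsilon)$ for some $c>0$. For small $y$ this forces $y=O(\varepsilon)$.

Put $y=\varepsilon\eta$. The critical point equations are then smooth in $(x,\eta,\varepsilon)$, and at $\varepsilon=0$ they read
$$dg_C(x)=0,\qquad 2\sum_{\mathcal A_0}\alpha(\eta)\,\alpha=-\partial_yg(x,0,0).$$
This system has a unique solution, and that solution is nondegenerate.

By compactness of $S(V)$ and the implicit function theorem, for small $\varepsilon$ the function $f_\varepsilon$ has exactly one critical point for each nonzero face $C$, and this point tends to $x_C$. In its Hessian, the $x$-block tends to the Hessian of $g_C$, the mixed block is bounded, and the $y$-block is asymptotic to $\frac2\varepsilon\sum_{\mathcal A_0}\alpha^2$. So the point is nondegenerate of index $\dim C-1$. It is fixed by $H_C$, so an equivariant diffeomorphism close to the identity moves it to $x_C$. ∎

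Now let $V$ be a right Hermitian space over $\mathbb F=\mathbb R$, $\mathbb C$ or $\mathbb H$, with isometry group $U(V)$. Let $\mathrm{St}_k(V)$ be its manifold of orthonormal $k$-frames. Cone systems refer to the underlying real representation. Put $V_C=(x_C\mathbb F)^\perp$.

**Lemma 3.2.** *Let a closed subgroup $H\subset U(V)$ act freely on $\mathrm{St}_k(V)$, and fix a cone system. If $Y_C=H_C\backslash\mathrm{St}_{k-1}(V_C)$ has type $P_C$ for each $C$, then $H\backslash\mathrm{St}_k(V)$ has type $\sum_C t^{\dim C-1}P_C$.*

*Proof.* By (b), $V=v\mathbb F\oplus V_C$ for every $v\in C$. So Gram–Schmidt gives an $H_C$-equivariant homeomorphism
$$S(C)\times\mathrm{St}_{k-1}(V_C)\longrightarrow\{(v_1,\dots,v_k)\in\mathrm{St}_k(V):v_1\in C\}.$$
By (a), the part of $H\backslash \mathrm{St}_k(V)$ where $v_1\in HC$ is therefore a bundle over $Y_C$ whose fibre is the open cell $S(C)$. The preimages of the cells of the $Y_C$, ordered lexicographically, form the paving.

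If $f$ is as in (c), then $f(v_1)$ descends to a Morse–Bott function on $H\backslash\mathrm{St}_k(V)$. Its critical manifolds are the $Y_C$, of index $\dim C-1$. Apply (F1). ∎

**The cells.** Iterating Lemma 3.2 gives the following recipe. Choose a cone $C_1$ in a system for $(H,V)$. Then choose a cone $C_2$ in a system for $(H_{C_1},V_{C_1})$, and continue for $k$ steps. Each sequence $(C_1,\dots,C_k)$ gives one cell, namely the Gram–Schmidt image of
$$S(C_1)\times\dots\times S(C_k).$$
The corresponding critical point is the frame of centres. By Lemma 3.1(4), the recipe applies to every finite group $H$ acting freely. At each step one may take for $\mathcal A$ the union of the orbits of the coordinate functions in a real basis.

## 4. Proof of Theorem A

We pass between left and right quotients by inversion.

### 4.1. Type A

Let $d=\dim_{\mathbb R}\mathbb F$, and let $Q$ be the group of unit scalars, acting on the left. Put
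$$P_m=\prod_{i=0}^{m-1}[di+1],\qquad M(r,m)=P_m\prod_{i=m+1}^{m+r}[di].$$

**Proposition 4.1.** *Let $H=\prod_aS_{m_a}\times(Q\wr S_m)$ act on*
$$V=\bigoplus_a(\mathrm{std}_{m_a}\otimes\mathbb F)\oplus\mathbb F^m,$$
*and let $r=\sum_a(m_a-1)$. Then $H\backslash U(V)$ has type $M(r,m)$. In particular, $\mathrm{Fl}_n(\mathbb F)/S_n$ has type $\prod_{i=0}^{n-1}[di+1]$.*

*Proof.* We use induction on $r+m$. The case $V=0$ is trivial.

Over $\mathbb R$, the space $\mathrm{std}_{m_a}\otimes\mathbb F$ is a sum of $d$ copies of $\mathrm{std}_{m_a}$. Apply Lemma 3.1(1)–(3), placing $\mathbb F^m$ last. This gives exactly one cone of each dimension $1,\dots,dr+m$. Each pair $(H_C,V_C)$ is again of the form in the statement:

- Each of the first $dr$ cones replaces some $S_{m_a}$ by $S_j\times S_{m_a-j}$. The new parameters are $(r-1,m)$.
- The cone of dimension $dr+j$ replaces $Q\wr S_m$ by $S_j\times(Q\wr S_{m-j})$. The new parameters are $(r+j-1,m-j)$.

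By Lemma 3.2, $H\backslash U(V)$ has type
$$[dr]\,M(r-1,m)+t^{dr}\sum_{j=1}^m t^{j-1}M(r+j-1,m-j),\tag{1}$$
where the first term is absent if $r=0$.

For $r=0$, call this polynomial $\Sigma_m$. Then $\Sigma_1=1$. For $m\ge2$, separating the term $j=1$ gives
$$\Sigma_m=P_{m-1}+t\,[d(m-1)]\,\Sigma_{m-1}.$$
Since $1+t[k]=[k+1]$, it follows that $\Sigma_m=P_m$.

For $r\ge1$, use the identity
$$M(r+j-1,m-j)=M(j-1,m-j)\prod_{i=m}^{m+r-1}[di].$$
It shows that the sum in (1) equals $[dm]\,M(r-1,m)$. Hence (1) equals
$$\big([dr]+t^{dr}[dm]\big)\,M(r-1,m)=[d(r+m)]\,M(r-1,m)=M(r,m).\qquad∎$$

For example, $\mathrm{Fl}_2(\mathbb C)/S_2=\mathbb{RP}^2$ gets three cells. They are represented by the bases
$$\big((1,0),(0,1)\big),\qquad \big((a,1),(1,-1)\big),\qquad \big((a,1),(z,-z)\big),$$
where $a>0$, $|z|=1$ and $\operatorname{Im}z>0$.

### 4.2. Complex types B, C, D and $G_2$

Here $X/W=K/N_K(T)$.

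**Type $D_n$.** The quotient is $Y_n=(O(2)\wr S_n)\backslash O(2n)$. We construct a type $\Theta_n$ for it by induction, starting from $\Theta_0=\Theta_1=1$.

In Lemma 3.1(1) with $L=\mathbb R^2$, the cone $C_j$ has
$$H_{C_j}=(O(1)\wr S_j)\times(O(2)\wr S_{n-j}),\qquad V_{C_j}=\mathrm{std}_j\oplus\mathbb R^j\oplus\mathbb R^{2n-2j}.$$
So $Y_{C_j}$ fibres over the real partial flag manifold with block sizes $(j-1,\,j,\,2n-2j)$. The fibre is
$$\big((O(1)\wr S_j)\backslash(O(j-1)\times O(j))\big)\times Y_{n-j}.$$
The first factor fibres over $S_j\backslash O(j-1)$ with fibre $O(1)^j\backslash O(j)$. By Proposition 4.1 and (F3), it has type $[j-1]!\,[j]!$. Lemma 3.2 now gives
$$\Theta_n=\sum_{j=1}^nt^{j-1}\frac{[2n-1]!}{[2n-2j]!}\,\Theta_{n-j}.$$
Separating the term $j=1$, we get
$$\Theta_n=[2n-1]\,(1+t[2n-2])\,\Theta_{n-1}=[2n-1]^2\,\Theta_{n-1}.$$

**Type $B_n$.** The quotient $O(2n+1)/\big((O(2)\wr S_n)\times O(1)\big)$ fibres over $\mathbb{RP}^{2n}$ with fibre $Y_n$.

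**Type $C_n$.** The quotient fibres over $Sp(n)/(Sp(1)\wr S_n)=\mathrm{Fl}_n(\mathbb H)/S_n$ with fibre $(\mathbb{RP}^2)^n$.

**Type $G_2$.** The group $N_K(T)$ lies in the normalizer $SU(3).2$ of the long root subgroup and meets both of its components. So the quotient fibres over $\mathbb{RP}^6$ with fibre $\mathrm{Fl}_3(\mathbb C)/S_3$.

In the last three cases, (F2) gives the stated polynomials.

### 4.3. Complex type $F_4$

We use the standard description of $F_4$ as the automorphism group of the Jordan algebra $\mathrm{Herm}_3(\mathbb O)$ [Ha, Ch. 14].

Let $H=\mathrm{Spin}(8)\rtimes S_3$ be the stabilizer of the set of three diagonal primitive idempotents. It is the normalizer of the long root subgroup. So $X/W$ fibres over $Y=F_4/H$ with fibre $Y_4$. The space $Y$ consists of the unordered triples $\{q_1,q_2,q_3\}$ of orthogonal points of $\mathbb{OP}^2=F_4/\mathrm{Spin}(9)$.

In the chart $(y,z)\in\mathbb O^2$ of $\mathbb{OP}^2$, the diagonal of an idempotent $p$ is
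$$\frac{(1,\,|y|^2,\,|z|^2)}{1+|y|^2+|z|^2}.$$
The group $\mathrm{Spin}(8)$ is transitive on $S^7\times S^7$, with stabilizer $G_2$. Hence
$$\mathbb{OP}^2=\bigsqcup_{j=1}^3H\times_{H_j}\Delta_j .$$
Here $\Delta_j$ is the open simplex of real projections onto vectors $(t_1,\dots,t_j,0,\dots)$ with all $t_i>0$, and $H_j$ is the stabilizer of its barycentre $p_j$. The computation in Lemma 3.1(1) shows that $-\sum p_{ii}^2$ is Morse–Bott, with critical orbits $Hp_j$ of index $j-1$.

The bundle $F_4\to\mathbb{OP}^2$ is $H_j$-equivariantly trivial over $\Delta_j$, because $\Delta_j$ contracts equivariantly to $p_j$. So the proof of Lemma 3.2 applies. Its $j$-th critical manifold consists of the triples in which $j$ members have inner product $1/j$ with a fixed point $e\in\mathbb{OP}^2$.

- For $j=1$, we have $q_1=e$, and $\{q_2,q_3\}$ is an antipodal pair in $e^\perp=S^8$. This manifold is $\mathbb{RP}^8$, of type $[9]$.

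- For $j=2$, we have $q_3\in e^\perp=S^8$, and $\{q_1,q_2\}$ is an antipodal pair on the equator of $q_3^\perp$ with pole $e$. This is an $\mathbb{RP}^7$-bundle over $S^8$, of type $[8](1+t^8)=[16]$.

- For $j=3$, the manifold is $\mathrm{Spin}(9)/(G_2\times S_3)$, where $\mathrm{Spin}(9)$ is the stabilizer of $p_3$. Its vector representation contains the plane of real traceless symmetric matrices that kill $(1,1,1)$. The group $G_2$ fixes this plane pointwise, and $S_3$ acts on it faithfully. So the manifold is an iterated bundle over $\mathrm{Gr}_2(\mathbb R^9)$, with fibres $O(2)/S_3=S^1$ and $\mathrm{Spin}(7)/G_2=S^7$. It has type $[8][9](1+t^7)$.

Thus $Y$ has type $[9]+t[16]+t^2(1+t^7)[8][9]$, and (F2) finishes this case.

### 4.4. Real flag manifolds

Let $\mathfrak k_0\oplus\mathfrak p$ be a Cartan decomposition of the split real Lie algebra. Let $K_0$ be the connected subgroup of the adjoint group with Lie algebra $\mathfrak k_0$. Then $X_{\mathbb R}/W=K_0/N_{K_0}(\mathfrak a)$ is the space of Cartan subspaces $\mathfrak a\subset\mathfrak p$. Type $A$ was treated in §4.1.

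**Types $D_n$ and $B_n$.** Here $\mathfrak p=\mathbb R^n\otimes\mathbb R^{n'}$, with $n'=n$ and $n'=n+1$ respectively. A Cartan subspace is a sum $\bigoplus_{i=1}^n\ell_i\otimes\ell_i'$, with pairwise orthogonal lines in each factor. So the quotient fibres over $\mathrm{Fl}_n(\mathbb R)/S_n$ with fibre $\mathrm{Fl}_{n'}(\mathbb R)$.

**Type $C_n$.** Here $\mathfrak p=\mathrm{Sym}^2\mathbb C^n$, and the quotient is $U(n)/(\mu_4\wr S_n)$. It fibres over $\mathrm{Fl}_n(\mathbb C)/S_n$ with fibre $(S^1)^n$.

**Types $G_2,F_4,E_6,E_7,E_8$.** The group $K_0$ is locally isomorphic, respectively, to
$$\tilde K=SO(4),\quad Sp(3)\times Sp(1),\quad Sp(4),\quad SU(8),\quad SO(16).$$
In each case $\mathfrak p$ is absolutely irreducible. So the centre of $K_0$ acts on $\mathfrak p$ by $\pm1$ and normalizes $\mathfrak a$. Passing through the common adjoint group, we get $X_{\mathbb R}/W=\tilde K/\Gamma$, where the finite group $\Gamma$ is the preimage of $N_{K_0}(\mathfrak a)/Z(K_0)$.

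Now
$$SO(n)=\mathrm{St}_{n-1}(\mathbb R^n),\qquad SU(n)=\mathrm{St}_{n-1}(\mathbb C^n),\qquad Sp(n)=\mathrm{St}_n(\mathbb H^n).$$
So the recipe at the end of §3 applies. For $F_4$, apply it to the base and to the fibre $Sp(1)/(\Gamma\cap Sp(1))$ of the bundle $\tilde K/\Gamma\to Sp(3)/\mathrm{pr}_1\Gamma$. This completes the proof of Theorem A. ∎

### 4.5. A lower bound

**Proposition 4.2.** *The sum of the mod 2 Betti numbers of $Y=\mathrm{Fl}_n(\mathbb F)/S_n$ is at least $\sqrt{n!}$. Hence the least number of orbits of cells in an equivariant CW structure on $\mathrm{Fl}_n(\mathbb F)$ lies between $\sqrt{n!}$ and $d^{\,n-1}n!$.*

*Proof.* Let $b_1,\dots,b_n$ be the standard basis of $\mathbb F^n$. The diagonal group $A=\{\pm1\}^n$ acts on $Y$. Each $\tau\in S_n$ with $\tau^2=1$ gives a fixed point. Its lines are $(b_i\pm b_{\tau i})\mathbb F$ for $\tau i\neq i$, and $b_i\mathbb F$ for $\tau i=i$.

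On $Y^A$, the subgroup of $A$ that preserves each of the $n$ lines is locally constant. At the point just described it is $\{a:a_i=a_{\tau i}\text{ for all }i\}$, which determines $\tau$. So these points lie in different components of $Y^A$. Their number is $\sum_\chi\chi(1)\ge\sqrt{n!}$, where $\chi$ runs over the irreducible characters of $S_n$.

By Smith's inequality [Br, Ch. III], the total mod 2 Betti number of $Y$ is at least that of $Y^A$. The upper bound follows from Proposition 4.1 at $t=1$. ∎

## 5. Proof of Theorem B

The idea is to cone off the Chern classes, as in the Benson–Carlson construction [BC]. A formula for these classes mod $p$, in Hopf ring terms, appears in [GJ]. We need integral cocycles.

Let $\mathcal D$ be the derived $\infty$-category of $\mathbb Z[S_n]$-modules, with tensor product over $\mathbb Z$. For a subgroup $\Gamma\le S_n$, a $\Gamma$-invariant cocycle of a complex $M$ defines a hypercohomology class in $H^*_\Gamma(M)$. Its transfer to $S_n$ is represented by the sum of its translates over $S_n/\Gamma$.

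Let $N=U(1)\wr S_n$, and let $V=\mathbb C^n$ be its standard representation. Let $P=\mathbb C^n$ be the permutation representation, on which $U(1)^n$ acts trivially.

The complex $\mathcal C$ is the Borel–Moore cellular complex of $\mathbb R^n$ for the faces of the braid arrangement. The face $(B_1|\cdots|B_m)$ has coordinates $t_1<\dots<t_m$ and is oriented by $dt_1\cdots dt_m$. So $\mathcal F$ is the Borel–Moore complex of $P=\mathbb R^n\times\mathbb R^n$, graded by codimension, and
$$\mathcal F\simeq C^*(P)\simeq\mathbb Z\quad\text{in }\mathcal D.$$
The element $\delta_\pi$ is the fundamental cycle, with its complex orientation, of the subspace $\Delta_\pi\subset P$ of vectors that are constant on the blocks of $\pi$.

**Step 1: the Chern classes of $V$.** On $V\oplus P$, with coordinates $(u,z)$, consider the $N$-equivariant maps to $V$ given by
$$s_a(u,z)=(u_jz_j^{\,a})_{1\le j\le n},\qquad 0\le a\le n-i.$$
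By the Vandermonde determinant, they are linearly dependent exactly when $\{z_j:u_j\ne0\}$ has at most $n-i$ elements. This locus is the union of the distinct linear subspaces
$$L_{J,\pi}=\{u_j=0\text{ for }j\in J\}\times\Delta_\pi ,$$
where $J$ is a union of singleton blocks of $\pi$ and $|\pi|-|J|=n-i$. Each of them has the expected codimension $i$.

Each component has multiplicity one. To see this, choose a set $B$ of representatives of the $n-i$ blocks outside $J$. Near a general point of $L_{J,\pi}$, the minor with rows $B$ and columns $a<n-i$ is invertible. So the ideal of maximal minors is generated by the elements
$$u_j\prod_{b\in B}(z_j-z_b),\qquad j\notin B.$$
Up to units, these are $u_j$ for $j\in J$, and $z_j-z_b$ for $j$ in the block of $b$. They are the linear equations of $L_{J,\pi}$.

If $n-i+1$ sections of a rank $n$ bundle on a smooth variety are dependent along a subscheme of codimension $i$, then that subscheme represents $c_i$ [Fu, §14.4]. Applying this to algebraic approximations of the Borel construction gives
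$$c_i(V)=\sum_{J,\pi}[L_{J,\pi}]\quad\text{in }H^{2i}_N(V\oplus P)=H^{2i}(BN).\tag{2}$$

**Step 2: $\tilde e_i$ represents $c_i(V)$.** Franz [Fr, Thm. 1.2] gives a quasi-isomorphism $C^*(\mathbb{CP}^\infty;\mathbb Z)\to\mathbb Z[x]$ of homotopy Gerstenhaber algebras. By [MS], it is an equivalence of $E_2$-algebras. We normalize it so that $x=c_1(\mathcal L)$, where $\mathcal L$ is the tautological line bundle.

Taking $n$-th tensor powers, with the permutation action, gives an equivalence of $E_2$-algebras in $\mathcal D$:
$$R\simeq C^*\big((\mathbb{CP}^\infty)^n\big).$$
In particular $H^*_{S_n}(R\otimes\mathcal F)=H^*(BN)$.

For a subset $J$, the invariant cocycle $x_J=\prod_{j\in J}x_j$ corresponds to the $S_J$-equivariant tensor power of $c_1(\mathcal L)$. This class is the equivariant Euler class of $\bigoplus_{j\in J}\mathcal L_j$. Indeed, the equivariant tensor power of the Thom class of $\mathcal L$ restricts to the orientation on each fibre, so it is the equivariant Thom class of the sum.

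It follows that $x_J\otimes\delta_\pi$ represents $[L_{J,\pi}]$, equivariantly for the stabilizer of $(J,\pi)$. Take transfers and sum over the orbits of pairs $(J,\pi)$. By (2), the cocycle $\sum_{J,\pi}x_J\otimes\delta_\pi=\tilde e_i$ represents $c_i(V)$. Thus, as an $R$-module in $\mathcal D$, the complex $\mathcal K_i$ is the cone of
$$c_i(V):R[-2i]\to R.$$

**Step 3: comparison with the flag manifold.** Modules over an $E_2$-algebra form a monoidal $\infty$-category, functorially in the algebra [Lu, §§4.8.5, 5.1.4]. The equivariant map $\mathrm{Fl}_n(\mathbb C)\to(\mathbb{CP}^\infty)^n$ therefore makes $\mathcal B=C^*(\mathrm{Fl}_n(\mathbb C))$ an associative algebra in the monoidal category of $R$-modules in $\mathcal D$.

The sum of the $n$ tautological lines on $\mathrm{Fl}_n(\mathbb C)$ is the equivariantly trivial bundle $\mathbb C^n$. So $c_i(V)$ maps to zero in $H^*_{S_n}(\mathcal B)$, and the unit $R\to\mathcal B$ extends to a map $\mathcal K_i\to\mathcal B$. Multiplying these extensions gives a morphism
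$$\mathcal K_1\otimes_R\dots\otimes_R\mathcal K_n\longrightarrow\mathcal B$$
of $R$-modules in $\mathcal D$ that sends $1$ to $1$. The tensor products compute the derived ones, because each $\mathcal K_i$ has a finite filtration with free quotients over $R$.

Now forget the group action. The source becomes equivalent to the Koszul complex of the regular sequence $e_1,\dots,e_n$, so its cohomology is $R/(e_1,\dots,e_n)$. By Borel's theorem, the target has the same cohomology. Both modules are generated by $1$, so the morphism is an equivalence. ∎

**Remark 5.1.** Let $k$ be a field or $\mathbb Z_p$. A bounded complex of finitely generated projective $k[S_n]$-modules is the direct sum of a minimal complex and shifts of complexes $M\xrightarrow{=}M$. The minimal summand depends only on the derived isomorphism class. By Krull–Schmidt, the other summands are then determined by the terms of the complex. So Theorem B and the ranks $[2n-1]!!$ determine the cellular complex of Theorem A over $k$, up to isomorphism.

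## 6. Proof of Theorem C

**(1)** Let $G=KAU$ be the Iwasawa decomposition of the complexification of $K$. Let $\kappa:G\to K$ be the projection, and let $U^-$ be the opposite unipotent group.

Since $\lambda$ is regular, $\phi(kT)\ne0$ exactly when $k^{-1}$ lies in the big cell $TU^-AU$. Hence
$$\psi:U^-\to\{\phi\ne0\},\qquad \psi(u)=\kappa(u)^{-1}T,$$
is a homeomorphism. Put $p_w(u)=\langle uv,\dot wv\rangle$, so that $p_1=1$. Since $\kappa(u)v=uv/\|uv\|$, we have
$$\phi(\psi(u)w)=\frac{|p_w(u)|}{\|uv\|}.$$

By the Bruhat decomposition, every $x$ has $\phi(xw)\ne0$ for some $w$. So the compact set $D$ lies in the image of $\psi$, and $\psi^{-1}(D)=\{u:|p_w(u)|\le1\text{ for all }w\}$ is compact.

For $s>0$, let $\theta_s$ be the automorphism of $U^-$ that multiplies $\mathfrak g_{-\alpha}$ by $s^{\operatorname{ht}\alpha}$. Then $p_w(\theta_su)=s^{h_w}p_w(u)$, where $h_w=\operatorname{ht}(\lambda-w\lambda)$ is positive for $w\ne1$. Put
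$$\nu=\max_{w\ne1}|p_w|^{1/h_w}.$$
This function is continuous, $\nu(\theta_su)=s\,\nu(u)$, and $\psi^{-1}(D)=\{\nu\le1\}$.

For $u\ne1$ the curve $s\mapsto\theta_su$ is unbounded, so compactness forces $\nu(u)>0$. In exponential root coordinates, each such curve meets the Euclidean unit sphere exactly once. Rescaling along the curves therefore maps $\{\nu\le1\}$ homeomorphically onto the closed unit ball.

The translates of $D$ cover $X$. The interior of $D$ is $\psi(\{\nu<1\})$, which is the set where $\phi(x)>\phi(xw)$ for all $w\ne1$. So distinct translates have disjoint interiors. Finally, $\psi$ identifies the real points of its source and target, and $\theta_s$ preserves $U^-(\mathbb R)$. The same proof therefore works for $X_{\mathbb R}$.

**(2)** Let $\mathcal{DV}$ be the Dirichlet–Voronoi domain centred at $1$ for a normal homogeneous metric. The conjecture in [Ga] has two parts.

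1. $\mathcal{DV}$ lies in the open ball about $1$ whose radius is the injectivity radius of $X$.
2. For $1\notin I\subset W$, the wall $X_{\mathbb R}\cap\mathcal{DV}\cap\bigcap_{w\in I}\mathcal{DV}\,w$ is a possibly empty union of cells of dimension $\dim X_{\mathbb R}-|I|$.

Normalize the metric on $\mathrm{Fl}_n(\mathbb C)$ by the Frobenius norm. Then $\mathrm{Fl}_n(\mathbb C)\to(\mathbb{CP}^{n-1})^n$ preserves the lengths of curves, where distance in $\mathbb{CP}^{n-1}$ is the angle between lines. So for $x=(\ell_1,\dots,\ell_n)$ and $w\in S_n$,
$$\operatorname{dist}(x,w)^2\ge\sum_j\angle(\ell_j,\mathbb Cb_{w(j)})^2.\tag{3}$$

A rotation through $\pi$ in a coordinate plane is a closed geodesic of length $\pi\sqrt2$. So the injectivity radius is at most $\pi/\sqrt2$. Let $x$ be given by the columns of the Fourier matrix, permuted so that $x\in\mathcal{DV}$. For $n\ge5$, inequality (3) gives
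$$\operatorname{dist}(x,1)\ge\sqrt n\,\arccos(n^{-1/2})>\frac{\sqrt5\,\pi}{3}>\frac{\pi}{\sqrt2}.$$
This contradicts the first part.

Now let $k=\lfloor n/2\rfloor$. Let $x\in X_{\mathbb R}$ be obtained from $1$ by rotating through $\pi/4$ in each of the $k$ coordinate planes $(1,2),(3,4),\dots$. Each of the $2k$ rotated lines makes an angle of at least $\pi/4$ with every coordinate axis. By (3), $\operatorname{dist}(x,w)\ge\sqrt{2k}\,\pi/4$ for all $w$.

Simultaneous rotations through $\pm\pi/4$ attain this bound for all $2^k$ elements of the group $\langle(12),(34),\dots\rangle$. So $x$ lies on a wall with $|I|=2^k-1$. For $n\ge14$ this exceeds $\dim X_{\mathbb R}=\binom n2$, so the second part would force that wall to be empty. ∎
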